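\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\col}{{\tilde\rho}}
\newcommand{\hpi}{{\tilde\pi}}
\newcommand{\cA}{\mathcal{A}}

\title{Guaranteed Rates for Multijet Resonances at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The LHC discovery potential for composite color octet scalars and vectors has so far been established with specific Lagrangians, used at energies comparable to the compositeness scale. We replace the Lagrangian by a proof. In any theory of narrow resonances with the standard Regge behavior, we derive a lower bound on the differential cross section for gluon fusion into a pair of octets of any integer spin. The bound depends only on $\alpha_s$, the mass and the spin, and holds at every point of phase space below the first resonance of spin two or higher. For scalars it is optimal at right angles, and it guarantees more than half of the point-like rate once the four jets are required to have $p_T$ above the scalar mass. For vectors it is independent of the chromomagnetic moment and of all other couplings, and applies when the first such resonance lies above the pair threshold. We give an event weight that turns existing four jet signal samples into model independent ones.
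\end{abstract}

\section{Introduction}

The case for discovering colored particles at a hadron collider rests on the fact that QCD fixes their production rate. For a composite particle this is only partly true. Gauge invariance determines how it couples to soft gluons, whereas pair production probes it with hard ones. A claim of discovery potential for composite states therefore needs a lower limit on their cross section which survives our ignorance of the binding dynamics.

Colored fermions confined by a new ``hypercolor'' force form an octet vector, the coloron $\col$, and a lighter octet scalar, the hyperpion $\hpi$, with $\col\to\hpi\hpi$ and $\hpi\to gg$ \cite{KOS}. Kilic, Schumann and Son \cite{KSS} showed that the LHC can discover hyperpion pairs in four jets and coloron pairs in eight jets. They used a phenomenological Lagrangian with two undetermined couplings, set to $\chi=1$ and $\xi=0$, and argued that its predictions are representative of a wide class of theories. Related studies have refined the analyses and added QCD corrections \cite{DKM,Dicus,SRZ,NLO,DF}. CMS has searched for the eight jet signal \cite{CMS8}, and both ATLAS and CMS have searched for pairs of dijet resonances \cite{CMS4,ATLAS4,CMSbroad}.

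All of these predictions start from a chosen set of vertices, and the terms left out need not be small. In the lighter benchmark of ref.~\cite{KSS} the four jet cuts force the partonic energy above $600$~GeV, while the coloron mass is $750$~GeV. The omitted terms can also be destructive: in QCD itself, the point-like formula greatly overestimates the measured rate of $\gamma\gamma\to K^+K^-$ \cite{OO}.

In this paper we prove a lower bound on the signal that allows for arbitrarily many hypermesons, of any spin and color, with arbitrary couplings. The idea is that the amplitude for gluons of opposite helicity is a sum over the states exchanged in gluon Compton scattering. After a suitable projection in color, every term of this sum is positive, even at the energies where pairs are produced. The term in which the produced particle itself is exchanged can be bounded using only its color charge.

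The closest earlier results are of two kinds. Bl\"umlein, Boos and Kryukov minimized the pair production cross section of vector leptoquarks over two anomalous couplings \cite{BBK}, which gives a minimum within one Lagrangian. Positivity bounds \cite{Adams,dRMTZ} constrain all consistent theories, and have been applied to pions and photons at large $N$ \cite{AR,AKR}, but they usually concern low energy coefficients. Gu, Wang and Zhang noticed that positivity can bound a physical cross section, that of $e^+e^-\to\gamma\gamma$, at first order in dimension eight operators \cite{GWZ} (see also \cite{GS}). Our bound needs no expansion in the energy, and includes mass, spin and color. We borrow the light-front kinematics of current algebra \cite{FDG,BH}, and Martin's idea of using positive Taylor coefficients to extend a dispersion relation in momentum transfer \cite{Martin}, which was recently used for sums over poles in ref.~\cite{Window}. To our knowledge the resulting bound on pair production is new.

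Section \ref{sec:model} defines the class of theories. In section \ref{sec:search} we state and prove the bound, apply it to the four and eight jet channels, and explain how to use it in a search. We conclude in section \ref{sec:conc}. Appendix \ref{app} checks the result against explicit amplitudes.

\section{A General Class of Models}
\label{sec:model}

Let $X$ be a self-conjugate color octet of mass $m$ and integer spin $j$. The hyperpion has $j=0$ and the coloron has $j=1$. We study
\begin{equation}
g^a(k_1)\,g^b(k_2)\to X^c(p_3)\,X^d(p_4)
\end{equation}
at leading order in the QCD coupling $g_3$, treating all masses as inputs. The partonic invariants are $s=(k_1+k_2)^2$, $t=(k_1-p_3)^2$ and $u=(k_1-p_4)^2$. With $\beta$ and $\theta$ the velocity and angle of $X$ in the center of mass frame, we define $z=\beta\cos\theta$ and $m_T^2=m^2+p_T^2$, so that
\begin{equation}
m_T^2=\frac s4(1-z^2),\qquad \frac1{m^2-t}+\frac1{m^2-u}=\frac1{m_T^2}\,.
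\label{eq:kin}
\end{equation}

In place of a Lagrangian we make two assumptions.
\begin{itemize}
\item[(A1)] \emph{Narrow resonances.} The amplitude is meromorphic, and its only singularities are the poles of exchanged particles. The states exchanged in the $t$ and $u$ channels are massive and have positive norm, and finitely many lie below any given mass. The residues factorize into matrix elements of the Hermitian color current.
\item[(A2)] \emph{Regge behavior.} For $s$ in some interval $0<s<s_0$, however short, the amplitude for opposite gluon helicities grows more slowly than $t^2$. Precisely, the reduced amplitude $\cA$ defined in section \ref{sec:frame} tends to zero uniformly on a sequence of circles in the $t$ plane whose radii go to infinity.
\end{itemize}
Assumption (A1) says that we work at tree level in the hypermesons, as ref.~\cite{KSS} does, but with the whole spectrum. For fermions in the fundamental of hypercolor this is the leading order in $1/N_{HC}$. Assumption (A2) is the usual one in positivity bounds. Gluon exchange grows like $t$, and meson Regge trajectories near $s=0$ give slower growth still \cite{AR}.

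One more scale enters. We denote by $m_*$ the mass of the lightest $s$-channel resonance in $gg\to XX$ with spin two or higher, and set $m_*=\infty$ if there is none. The benchmark of ref.~\cite{KSS} is a scaled copy of QCD with $m_\hpi=0.3\,m_\col$. There this state is the analog of the $f_2(1270)$, so that
\begin{equation}
m_*\simeq1.65\,m_\col\simeq5.5\,m_\hpi\,.
\label{eq:mstar}
\end{equation}

\section{Search Channels and Strategies}
\label{sec:search}

Our main result is that in every theory obeying (A1) and (A2), at every angle and for $2m<\sqrt s<m_*$,
\begin{equation}
\boxed{\;\frac{d\hat\sigma}{dt}(gg\to XX)\;\ge\;\frac{135}{212}\,\frac{\pi\alpha_s^2}{s^2}\,\frac{p_T^4}{m_T^4}\,N_j\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
N_j=r^{2j}+\frac{2j}{r}\ \ge\ 2j+1,\qquad r=\max\left\{1,\ \frac{p_T^2}{(\sqrt s-2m)^2}\right\}.
\label{eq:Nj}
\end{equation}
The factor $1/2$ for identical particles is included, and $t$ runs over its full range. We prove this in section \ref{sec:proof}. Sections \ref{sec:4j} and \ref{sec:8j} treat hyperpions and colorons, and section \ref{sec:guide} turns the result into a prescription for searches.

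\subsection{Derivation of the Bound}
\label{sec:proof}

\subsubsection{Kinematics}
\label{sec:frame}

We cross the process to Compton scattering, $X^c(p)\,g^a(k)\to X^d(p')\,g^b(k')$, with $k=k_1$, $k'=-k_2$, $p=-p_3$ and $p'=p_4$. In light-cone components $(v^+,v^-,v_\perp)$, with $v^2=v^+v^--v_\perp^2$, we choose
\begin{equation}
\begin{aligned}
p&=(1,m^2,-q),& k&=(0,t-m^2,q),& q&=\tfrac\kappa2(1,i),\\
p'&=(1,m^2,-\bar q),& k'&=(0,t-m^2,\bar q),& \bar q&=\tfrac\kappa2(1,-i).
\end{aligned}
\label{eq:frame}
\end{equation}
All four momenta are on shell because $q^2=\bar q^2=0$. One finds $(p+k)^2=t$ and $s=(k-k')^2=\kappa^2$. For positive $s$, the final momenta are thus the complex conjugates of the initial ones. This is the origin of positivity.

The vector $n=(0,2,0)$ obeys $n^2=n\cdot k=n\cdot k'=0$ and $n\cdot p=n\cdot p'=1$, so it is an allowed polarization for both gluons. For $X$ we use the light-front polarizations
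\begin{equation}
\epsilon_0(p)=\frac pm-m\,n,\qquad \epsilon_i(p)=\hat e_i-(\hat e_i\cdot p)\,n\quad(i=x,y),
\end{equation}
where $\hat e_i$ are the transverse unit vectors. These form an orthonormal triad. Their symmetric traceless products give the states of helicity $\sigma=-j,\dots,j$. We call $4g_3^2\,\cA^{abcd}_{\sigma'\sigma}(\kappa,t)$ the amplitude with these polarizations. All momenta and polarizations are polynomial in $\kappa$ and $t$, so $\cA$ has no kinematic singularities.

To relate $\cA$ to the physical process, go to the center of mass frame, with Cartesian components $p_3=(\sqrt s/2,p_T,0,p_z)$ and $p_T>0$. The vectors $n_\pm=(0,1,\pm i,0)/p_T$ are null and have the same scalar products with $k,k',p$ as $n$ has. The four vectors $k,k',p,n$ have Gram determinant $s^2/4\neq0$. Hence for one choice of sign the two configurations are related by a proper complex Lorentz transformation. For the other sign the same holds after exchanging $q$ and $\bar q$, which leaves the argument below unchanged up to a reflection.

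Gluons of opposite helicity have polarizations $\epsilon_1=\epsilon_2=p_T\,n_\pm/\sqrt2$. Their amplitude is therefore
\begin{equation}
\mathcal M=2g_3^2\,p_T^2\,\cA\,,
\label{eq:MA}
\end{equation}
up to a change of basis for the polarizations of $X$, which we treat in section \ref{sec:spin}.

The three-gluon vertex vanishes when both polarizations equal $n$, so $\cA$ has no gluon pole. The initial state has $J_z=\pm2$, so it cannot form a resonance of spin zero or one. Thus $\cA$ has no $s$-channel pole for $|s|<m_*^2$.

\subsubsection{Residues}

A state $Y$ exchanged in the $t$ channel has the real momentum $(1,M_Y^2,0)$. Let $2g_3\Gamma^{ac}_{\lambda\sigma}$ be the matrix element of the current $J^+_a$ between $X^c$ with helicity $\sigma$ and $Y$ with helicity $\lambda$. It is a sum of polynomials in $q$ times form factors depending on $k^2=-q^2$. The latter are constant in the kinematics (\ref{eq:frame}), so $\Gamma$ is a polynomial in $\kappa$. A rotation in the transverse plane multiplies $\kappa$ by a phase, and conservation of angular momentum gives
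\begin{equation}
\Gamma_{\lambda\sigma}=\gamma_{\lambda\sigma}\,\kappa^{\lambda-\sigma}\quad(\lambda\ge\sigma),\qquad\Gamma_{\lambda\sigma}=0\quad(\lambda<\sigma),
\label{eq:vertex}
\end{equation}
with constant $\gamma$. For real $\kappa$ the second vertex is the adjoint of the first, because the current is Hermitian and $p'$ is the conjugate of $p$. The pole term of $\cA$ is then
\begin{equation}
\frac{1}{M_Y^2-t}\sum\,\bigl(\Gamma^{bd}_{\lambda\sigma'}\bigr)^*\,\Gamma^{ac}_{\lambda\sigma}\,,
\label{eq:pole}
\end{equation}
where the sum runs over the helicity and color of $Y$.

For $Y=X$ with color $e$, the vertex has the form $if^{ace}G+d^{ace}H$, where $G$ and $H$ are matrices in helicity. By eq.~(\ref{eq:vertex}) they are triangular, and their diagonal entries do not depend on $\kappa$. These entries can be evaluated at zero momentum transfer, where the vertex is the color charge. Hence \emph{$G$ is triangular with unit diagonal}. All anomalous moments, including $\chi$, sit off the diagonal.

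In the $u$ channel the exchanged state has the real transverse momentum $-q-\bar q$. A transverse light-front boost removes it, without changing $n$ or the helicity labels. We recover the previous configuration with $q\to-\bar q$ and $a\leftrightarrow b$. The same conclusions follow, with the inequalities in eq.~(\ref{eq:vertex}) reversed. We mark $u$-channel quantities with a tilde.

\subsubsection{Color}

Define $c_t=f^{ace}f^{bde}$ and $c_u=f^{ade}f^{bce}$. A color tensor can be viewed as an operator from the pair $(ac)$ to the pair $(bd)$, and table \ref{tab:color} lists the eigenvalues we need. The row for $c_u$ follows from the Jacobi identity $c_t-c_u=f^{abe}f^{cde}$, whose right side has eigenvalue $3-C_R/2$ with Casimirs $C_R=0,3,3,6,8$. The full contraction of two tensors in the table is the sum of the products of their eigenvalues, weighted by dimension.

\begin{table}[t]
\centering
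\begin{tabular}{c||c|c|c|c|c}
 & $\mathbf 1$ & $\mathbf 8_S$ & $\mathbf 8_A$ & $\mathbf{10}+\overline{\mathbf{10}}$ & $\mathbf{27}$\\ \hline
$\delta^{ab}\delta^{cd}$ & 1&1&1&1&1\\
$\delta^{ac}\delta^{bd}$ & 8&0&0&0&0\\
$\delta^{ad}\delta^{bc}$ & 1&1&$-1$&$-1$&1\\
$c_t$ & 0&0&3&0&0\\
$c_u$ & $-3$&$-3/2$&$3/2$&0&1\\
$\frac35d^{ade}d^{bce}$ & 1&$-3/10$&$-1/2$&$2/5$&$1/5$\\ \hline
$V$ & 0&0&45&9&20
\end{tabular}
\caption{Eigenvalues of color tensors in the $t$ channel.}
\label{tab:color}
\end{table}

We project the amplitude on
\begin{equation}
V^{abcd}=8(c_t+c_u)+\frac{21}2\,\delta^{ab}\delta^{cd}+\frac32\left(\delta^{ac}\delta^{bd}+\delta^{ad}\delta^{bc}\right).
\end{equation}
This tensor is positive semidefinite in the $t$ channel. Being symmetric under $c\leftrightarrow d$, it is positive semidefinite in the $u$ channel as well. From the table,
\begin{equation}
V\cdot c_t=V\cdot c_u=1080,\qquad V\cdot V=8\cdot45^2+20\cdot9^2+27\cdot20^2=28620 .
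\label{eq:norms}
\end{equation}

Let $\Phi=V\cdot\cA$, a matrix in $\sigma',\sigma$. By (A2) and Cauchy's theorem, for $0<s<s_0$ it equals the sum of its poles,
\begin{equation}
\Phi(\kappa,t)=\sum_Y\left[\frac{W_Y(\kappa)}{M_Y^2-t}+\frac{\widetilde W_Y(\kappa)}{M_Y^2-u}\right].
\label{eq:sum}
\end{equation}
By eq.~(\ref{eq:pole}) the matrices $W_Y$ and $\widetilde W_Y$ are positive semidefinite for real $\kappa$. Since $V$ vanishes on $\mathbf 8_S$, the matrix $H$ drops out, and
\begin{equation}
W_X=1080\,G^\dagger G,\qquad\widetilde W_X=1080\,\widetilde G^\dagger\widetilde G .
\end{equation}

\subsubsection{Continuation to physical energies}

We now show that eq.~(\ref{eq:sum}) remains valid for all $0<s<m_*^2$. By eq.~(\ref{eq:vertex}), the traces $\tau_Y(s)={\rm Tr}\,W_Y$ and $\tilde\tau_Y(s)={\rm Tr}\,\widetilde W_Y$ are polynomials in $s$ with nonnegative coefficients. The Cauchy--Schwarz inequality bounds every entry of $W_Y(\kappa)$ by $\tau_Y(|\kappa|^2)$ for complex $\kappa$, and likewise for $\widetilde W_Y$. It is therefore enough to show that
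\begin{equation}
\sum_Y\frac{\tau_Y(s_1)+\tilde\tau_Y(s_1)}{M_Y^2}<\infty
\label{eq:conv}
\end{equation}
for each $0<s_1<m_*^2$. The series (\ref{eq:sum}) then converges locally uniformly for $|\kappa|^2<s_1$ away from its poles, and equals $\Phi$ by analytic continuation.

For $s_1<s_0$, eq.~(\ref{eq:conv}) follows from the trace of eq.~(\ref{eq:sum}), in which all but finitely many terms are nonnegative. For general $s_1$, fix $L>s_1$ and set $t=0$. Then $M_Y^2-u=\Lambda_Y+s$, with $\Lambda_Y=M_Y^2-2m^2$. Near $s=0$ define
\begin{equation}
h(s)=\frac1{1-s/L}\sum_{\Lambda_Y\ge L}\left[\frac{\tau_Y(s)}{M_Y^2}+\frac{\tilde\tau_Y(s)}{\Lambda_Y+s}\right].
\label{eq:h}
\end{equation}
The sum equals ${\rm Tr}\,\Phi$ minus the finitely many terms with $\Lambda_Y<L$. Subtracting those terms removes all $u$-channel poles with $|s|<L$. Hence $h$ continues analytically to the disk $|s|<\min(L,m_*^2)$, and its Taylor series converges at $s_1$.

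Each term of eq.~(\ref{eq:h}), including the prefactor, has nonnegative Taylor coefficients. Indeed, for $\Lambda\ge L$ the coefficient of $s^\ell$ in $(1-s/L)^{-1}(1+s/\Lambda)^{-1}$ is
\begin{equation}
L^{-\ell}\sum_{i=0}^{\ell}(-L/\Lambda)^i\ \ge\ 0 .
\end{equation}
We may therefore exchange the Taylor sum with the sum over $Y$. The latter converges at $s_1$, which proves eq.~(\ref{eq:conv}).

In the physical region $\kappa$ is real and $t,u<0$, so every term of eq.~(\ref{eq:sum}) is positive semidefinite. Keeping only $Y=X$, we obtain the matrix inequality
\begin{equation}
\Phi\ \ge\ 1080\left[\frac{G^\dagger G}{m^2-t}+\frac{\widetilde G^\dagger\widetilde G}{m^2-u}\right],\qquad 2m<\sqrt s<m_* .
\label{eq:matrix}
\end{equation}

\subsubsection{Spin}
\label{sec:spin}

Let $\mu_1\ge\dots\ge\mu_{2j+1}$ be the singular values of $V\cdot\cA$ when written in orthonormal bases of physical polarizations, and set $b=1080/m_T^2$. For $j=0$, eqs.~(\ref{eq:kin}) and (\ref{eq:matrix}) give $\mu_1\ge b$ directly. For $j\ge1$ there are two difficulties: $G$ contains unknown couplings, and the change to the physical basis is not unitary. We use two quantities for which neither matters.

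The first is the determinant. The light-front and physical triads are both orthonormal, so they differ by complex orthogonal matrices. These have determinant $\pm1$ in the spin $j$ representation, and so $\prod_i\mu_i=\det\Phi$. For positive matrices of size $D$, Minkowski's inequality states that $\det(A+B)^{1/D}\ge(\det A)^{1/D}+(\det B)^{1/D}$. Since $\det G=\det\widetilde G=1$, eq.~(\ref{eq:matrix}) gives
\begin{equation}
\prod_i\mu_i\ \ge\ b^{2j+1}.
\label{eq:det}
\end{equation}

The second is a single expectation value. The null vector $e=\sqrt2\,(\epsilon_0+i\epsilon_y)$ has components of unit modulus along helicities $\pm1$. Thus $v=e^{\otimes j}$ has components of unit modulus along $\sigma=\pm j$. By triangularity $(Gv)_{-j}=v_{-j}$ and $(\widetilde Gv)_j=v_j$, so that
\begin{equation}
v^\dagger\Phi\,v\ \ge\ b .
\label{eq:vev}
\end{equation}
The left side is the projected amplitude for polarizations built from $e$ at momentum $p$, and from $e'=\sqrt2\,(\epsilon_0-i\epsilon_y)$ at momentum $p'$. With $U=i\hat e_y=(k-k')/\kappa$, these vectors are
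\begin{equation}
\frac e{\sqrt2}=\frac pm+U+\Bigl(\frac\kappa2-m\Bigr)n,\qquad
\frac{e'}{\sqrt2}=\frac{p'}m-U+\Bigl(\frac\kappa2-m\Bigr)n .
\end{equation}
In the center of mass frame $p$, $p'$ and $U$ are real, so the imaginary parts come from $n_\pm$ alone. The real and imaginary parts of a null vector have equal length. The physical norms are therefore
\begin{equation}
-e^*\!\cdot e=-e'^*\!\cdot e'=\frac{(\sqrt s-2m)^2}{p_T^2}\,.
\end{equation}
Eq.~(\ref{eq:vev}) now implies $\mu_1\ge b\,[p_T^2/(\sqrt s-2m)^2]^j$. Eq.~(\ref{eq:det}) implies $\mu_1\ge b$, and hence $\mu_1\ge b\,r^j$.

Applying the inequality of arithmetic and geometric means to the other $2j$ singular values, we find
\begin{equation}
\sum_i\mu_i^2\ \ge\ \mu_1^2+2j\left(\frac{b^{2j+1}}{\mu_1}\right)^{1/j}\ \ge\ b^2N_j\,,
\end{equation}
because the middle expression increases with $\mu_1$ for $\mu_1\ge b$. The Cauchy--Schwarz inequality in color and eq.~(\ref{eq:norms}) then give, for the sum over colors and physical spins,
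\begin{equation}
\sum|\cA|^2\ \ge\ \frac{1080^2}{28620}\,\frac{N_j}{m_T^4}=\frac{2160}{53}\,\frac{N_j}{m_T^4}\,.
\label{eq:A2}
\end{equation}
Finally we discard the contribution of equal gluon helicities, which is nonnegative. There are two configurations of opposite helicity among $256$ initial states, so
\begin{equation}
\frac{d\hat\sigma}{dt}\ \ge\ \frac1{16\pi s^2}\cdot\frac12\cdot\frac2{256}\,\bigl(2g_3^2p_T^2\bigr)^2\sum|\cA|^2=\frac{\pi\alpha_s^2\,p_T^4}{64\,s^2}\sum|\cA|^2 .
\label{eq:xsec}
\end{equation}
Eqs.~(\ref{eq:A2}) and (\ref{eq:xsec}) prove eq.~(\ref{eq:main}).

\subsection{Four Jet Analysis}
\label{sec:4j}

\subsubsection{Gluon fusion}

For a point-like hyperpion the cross section is
\begin{equation}
\frac{d\hat\sigma_{\rm pt}}{dt}=\frac{\pi\alpha_s^2}{s^2}\,\frac9{32}\,(3+z^2)\,\frac{p_T^4+m^4}{m_T^4}\,,
\label{eq:pt}
\end{equation}
where $p_T^4$ comes from opposite helicities and $m^4$ from equal helicities. Eq.~(\ref{eq:main}) says that any hyperpion is produced with at least the fraction
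\begin{equation}
w=\frac{120}{53\,(3+z^2)}\;\frac{p_T^4}{p_T^4+m^4}
\label{eq:w}
\end{equation}
of this rate. The first factor lies between $30/53$ and $40/53$. The second is close to one for boosted hyperpions, which are the ones that searches select in order to suppress the background. In the QCD-like benchmark the bound extends to $5.5\,m_\hpi$, well beyond the coloron mass.

\subsubsection{Optimality}

At $\theta=\pi/2$ the bound cannot be improved without further assumptions. To see this, add to a point-like hyperpion a singlet vector and an octet vector of mass $M$, coupled through
\begin{equation}
\epsilon^{\mu\nu\rho\sigma}\,Y_{\mu\nu}\,\hpi^aG^a_{\rho\sigma},\qquad d^{abc}\epsilon^{\mu\nu\rho\sigma}\,Y^a_{\mu\nu}\,\hpi^bG^c_{\rho\sigma}\,.
\end{equation}
In the frame (\ref{eq:frame}) each $t$-channel vertex is a purely transverse vector proportional to $q$ or $\bar q$, independent of $t$. The amplitude is
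\begin{equation}
\cA=\frac{c_t}{m^2-t}+\frac{s\,(h_1^2P_1^t+h_8^2P_8^t)}{M^2-t}+(t\leftrightarrow u),
\end{equation}
where $P_1^t$ and $P_8^t$ project on $\mathbf 1$ and $\mathbf 8_S$ in the $t$ channel, and $h_{1,8}$ are free real couplings. It satisfies (A1) and (A2).

Using $P_1^u=\frac18\delta^{ad}\delta^{bc}$ and $P_8^u=\frac35d^{ade}d^{bce}$, one verifies from table \ref{tab:color} that
\begin{equation}
\frac{c_t+c_u}2+\frac{24}{53}\left(P_1^t+P_1^u\right)+\frac{105}{106}\left(P_8^t+P_8^u\right)=\frac2{53}\,V .
\end{equation}
At $t=u$ and any chosen energy we can thus adjust $h_{1,8}$ so that $\cA=2V/(53\,m_T^2)$. This saturates eq.~(\ref{eq:A2}).

At the same point the amplitude for equal helicities is real, and symmetric in the colors of the gluons and of the hyperpions. It can be cancelled by the three operators $G^a_{\mu\nu}G^{b\mu\nu}\hpi^c\hpi^d$ in which the gluons form a $\mathbf 1$, $\mathbf 8_S$ or $\mathbf{27}$. These do not contribute to $\cA$, so eq.~(\ref{eq:main}) becomes an equality. In particular, the point-like cross section (\ref{eq:pt}) is not itself a lower bound.

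\subsubsection{Quark annihilation}

The process $q\bar q\to\hpi\hpi$ has the point-like cross section times $|F(s)|^2$, where $F$ is the color form factor and $F(0)=1$. A bound on it follows from two standard inputs. The first is the absence of exchanged states in the $\mathbf{27}$, which holds for mesons made of color triplet fermions. The second is the current algebra sum rule \cite{FDG}: if $R_Y$ and $\widetilde R_Y$ are the numerators of the $t$- and $u$-channel pole terms of $\cA$, then for small $s>0$
\begin{equation}
\sum_Y\bigl(R_Y-\widetilde R_Y\bigr)=F(s)\,(c_t-c_u).
\end{equation}

Contract this with $c_t-c_u$. That tensor has norm squared $72$, is odd under $c\leftrightarrow d$, and has $t$-channel eigenvalues $(3,\frac32,\frac32,0,-1)$. By eqs.~(\ref{eq:vertex}) and (\ref{eq:pole}), every state outside the $\mathbf{27}$ contributes a polynomial in $s$ with nonnegative coefficients. All Taylor coefficients of $F$ are therefore nonnegative; for the first one this is the sum rule of Cabibbo and Radicati \cite{CR}. The series converges up to the lightest octet vector, the coloron, so
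\begin{equation}
F(s)\ge1\qquad\text{for}\quad 0\le s<m_\col^2 .
\label{eq:F}
\end{equation}
Below the coloron peak, the whole point-like annihilation rate is guaranteed.

\subsection{Eight Jet Analysis}
\label{sec:8j}

The coloron pair rate of ref.~\cite{KSS} depends on the chromomagnetic coupling $\chi$ through a quartic polynomial. A general theory also has a quadrupole moment, contact terms and further exchanged states. Eq.~(\ref{eq:main}) is independent of all of these. Using $N_1\ge\max(3,r^2)$ and $p_T^2=\frac14(s-4m^2)\sin^2\theta$, it takes the simple form
\begin{equation}
\frac{d\hat\sigma}{dt}(gg\to\col\col)\ \ge\ \frac{135}{212}\,\frac{\pi\alpha_s^2}{s^2\,m_T^4}\,\max\left\{3p_T^4,\ \frac{(\sqrt s+2m_\col)^4}{256}\sin^8\theta\right\}.
\label{eq:coloron}
\end{equation}

The second entry does not vanish at threshold, where the parton luminosity is largest. No choice of couplings can therefore remove $S$-wave coloron pair production. At threshold and $\theta=\pi/2$, the bound is $40/53$ of the rate for a point-like octet scalar of the same mass. This is $4\%$ of the rate for $\chi=1$. A large gap is unavoidable, since varying $\chi$ alone lowers the opposite helicity rate at threshold by a factor of nine (appendix \ref{app}).

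The bound requires $m_*>2m_\col$. It covers colorons from an extended color group or an extra dimension, and composite colorons, whenever the states of higher spin are this heavy. It does not cover the QCD-like benchmark, where eq.~(\ref{eq:mstar}) puts the tensor below the coloron pair threshold. For that model we guarantee the four jet signal only.

\subsection{Guidelines for a Model Independent Search}
\label{sec:guide}

Because the bound holds point by point, it can be integrated against any parton distributions. Hyperpions decay isotropically, so at parton level it can also be integrated against any acceptance. The prescription is as follows:
\begin{enumerate}
\item Generate point-like hyperpion pairs, with the assumed branching fraction to gluons.
\item Weight each gluon fusion event by $w$, and discard it if $\sqrt s>m_*$.
\item If eq.~(\ref{eq:F}) applies, keep the annihilation events with $\sqrt s<m_\col$. Discard the others.
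\end{enumerate}
In every bin, the resulting leading order yield is a lower bound for all theories in our class. For the usual selections, $w$ can be bounded without generating any events.

Consider first the sliding cut of ref.~\cite{KSS}, which requires $p_T>p_0$ for all four jets. The transverse mass of a hyperpion is at least the scalar sum of the transverse momenta of its two gluons, so $m_T>2p_0$. For the lighter benchmark, with $m=225$~GeV and $p_0=150$~GeV, this gives $p_T^2>\frac79m^2$ and $w>0.21$ for every event. The cut used for the heavier benchmark is relatively softer, and its worst case is only $w\simeq0.03$. We suggest tying the cut to the mass hypothesis, since
\begin{equation}
p_0\ge m\quad\Longrightarrow\quad w>\frac{30}{53}\cdot\frac9{10}>\frac12\,.
\end{equation}
With this choice, any statistical significance $S/\sqrt B$ computed from point-like gluon fusion below $m_*$ is reached in every theory of our class with at most four times the luminosity.

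Consider next the ATLAS and CMS selections \cite{CMS4,ATLAS4}. They require $|\Delta\eta|<1.1$ between the two dijets, and bin events in the ratio $\alpha$ of dijet mass to four jet mass. For correctly paired partons $\alpha=m/\sqrt s$. At equal $p_T$ the rapidity difference cannot exceed $|\Delta\eta|$, so $|z|<\tanh0.55$. Since
\begin{equation}
\frac{p_T^2}{m^2}=\frac{1-z^2}{4\alpha^2}-1\,,
\end{equation}
$w$ decreases with $|z|$ and is smallest at the edge of this range. Table \ref{tab:w} gives its values. In the QCD-like benchmark they apply for $\alpha>0.19$.

\begin{table}[t]
\centering
\begin{tabular}{l||c|c|c|c}
$\alpha$ & 0.20 & 0.25 & 0.30 & $1/3$\\ \hline
$w$ at $\theta=\pi/2$ & 0.72 & 0.67 & 0.57 & 0.46\\
minimum of $w$ for $|\Delta\eta|<1.1$ & 0.64 & 0.55 & 0.37 & 0.22\\
minimum ratio to top squark pairs & 3.0 & 2.6 & 1.7 & 1.05
\end{tabular}
\caption{Guaranteed gluon fusion rate of hyperpion pairs for $\sqrt s<m_*$, relative to point-like hyperpions and to top squarks of the same mass. Entries are rounded down.}
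\label{tab:w}
\end{table}

The last row compares the bound with top squark pair production, the benchmark signal of the nonresonant CMS search \cite{CMS4}. That cross section is eq.~(\ref{eq:pt}) with $\frac9{32}(3+z^2)$ replaced by $\frac1{48}(7+9z^2)$ \cite{stop}. Throughout $m/m_*<\alpha\le1/3$, gluon fusion yields more hyperpion pairs within this selection than top squark pairs of the same mass, whatever the hypercolor dynamics.

\section{Conclusions}
\label{sec:conc}

The multijet signals proposed in ref.~\cite{KSS} were computed from one Lagrangian and expected to be typical. We have shown that a definite part of them is required by color charge, unitarity and Regge behavior. Below the first resonance of spin two or higher, gluon fusion into a pair of octets obeys eq.~(\ref{eq:main}) in every theory satisfying (A1) and (A2). For hyperpions the bound is optimal at right angles, and a simple cut makes it exceed half of the point-like rate. For colorons it eliminates the dependence on $\chi$ and on every other unknown coupling.

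The result has limits. It holds at leading order in $\alpha_s$ and for narrow resonances, so it omits hyperpion rescattering and other $1/N_{HC}$ corrections. It says nothing about coloron pairs in the QCD-like benchmark. We have performed no simulation, and we claim no new mass limit or discovery reach, since these depend on showering and detector response. What the bound supplies is the signal rate for such an analysis: with the weight (\ref{eq:w}), a four jet search can test this whole class of theories at once.

\appendix
\section{Cross-Checks with Explicit Amplitudes}
\label{app}

\subsection{Point-like Scalars}

Here $\cA=c_t/(m^2-t)+c_u/(m^2-u)$. Using $c_t\cdot c_t=72$ and $c_t\cdot c_u=36$, we find $\sum|\cA|^2=18(3+z^2)/m_T^4$. Inserting this in the right side of eq.~(\ref{eq:xsec}) reproduces the $p_T^4$ term of eq.~(\ref{eq:pt}), which checks our normalization.

\subsection{Colorons}

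For $\chi=1$ the amplitude is that of $\gamma\gamma\to W^+W^-$ \cite{WW} times the color factor of the scalar case. The cross section \cite{DKM} is eq.~(\ref{eq:pt}) with
\begin{equation}
p_T^4\to(s-2p_T^2)^2-p_T^4,\qquad m^4\to(s-2m^2)^2-m^4 .
\end{equation}
At threshold the two terms equal $16m^4$ and $3m^4$, so the bound there is $(40/53)/19\simeq4\%$ of this rate at $\theta=\pi/2$. In general $p_T^2\le s/4$ and $r\,p_T^2\le s/4$, and hence
\begin{equation}
(s-2p_T^2)^2-p_T^4\ \ge\ \frac{3s^2}{16}\ \ge\ p_T^4N_1\,,
\end{equation}
as section \ref{sec:spin} requires. Equality is approached at $\theta=\pi/2$ and high energy.

For general $\chi$ we can evaluate the Feynman diagrams at threshold, with both colorons polarized along the total gluon spin. The two vertices of an exchange diagram reduce to $p-\chi k$ and $p'-\chi k'$. Contracting them with the massive propagator gives $\chi^2+\frac12(1+\chi)^2$, and the contact diagram adds $1$. Up to a phase,
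\begin{equation}
\mathcal M=g_3^2\,(c_t+c_u)\left[1+\chi^2+\tfrac12(1+\chi)^2\right].
\end{equation}
The bracket equals $4$ at $\chi=1$ and has its minimum, $4/3$, at $\chi=-1/3$. It has the structure of $|Gv|^2$, a fixed term plus squares that depend on the anomalous moment. It never falls below $1$, the value implied by eq.~(\ref{eq:vev}).

\end{document}
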